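\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{{\bf k}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Perfect simulation of general perpetuities]
{Perfect simulation of general perpetuities from samples alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how to sample perfectly from the perpetuity $W_1+W_1W_2+\cdots$ when the law of~$W$ is unknown and is accessible only through independent draws. The algorithm needs a few numerical bounds and a set on which that law satisfies a H\"older condition. Such a set exists unless $W$ is carried by a set of Hausdorff dimension zero; in particular, $W$ need not have a density. The expected running time is finite if $W$ is bounded, or if $\ln^+W$ has a moment of order greater than two and the quantile function of~$W$ is available. The method extends to matrix perpetuities. We also prove that some prior regularity bound is indispensable, and that draws alone cannot give finite expected time when $W$ may be unbounded.
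\end{abstract}

\maketitle

\section{Introduction, background, and motivation}

\subsection{Perpetuities in general}

Let $W_1,W_2,\dots$ be independent copies of a random variable $W\ge0$ with $\EE\ln W<0$. The almost surely convergent sum
\begin{equation}\label{perp}
Y=W_1+W_1W_2+W_1W_2W_3+\cdots
\end{equation}
is the \emph{perpetuity} generated by~$W$. Its law is the stationary distribution of the Markov chain $x\mapsto W(1+x)$. With $U$ uniform on $(0,1)$, the choice $W=U$ gives the Dickman distribution, and $W=U^{1/\beta}$ gives the Vervaat family.

More generally, let $\Phi_i(x)=A_ix+B_i$ be i.i.d.\ random affine maps of~$\RR^d$. If $\EE\ln\|A\|<0$ and $\EE\ln^+|B|<\infty$, then the limit
\begin{equation}\label{affine}
Y=\lim_{n\to\infty}\Phi_1\circ\cdots\circ\Phi_n(0)=B_1+A_1B_2+A_1A_2B_3+\cdots
\end{equation}
exists almost surely and is also called a perpetuity. Such laws describe discounted payments, GARCH volatilities, and random-coefficient autoregressions; see~\cite{BDM}.

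Fill and Huber~\cite{FH} used coupling into and from the past to draw exactly from the Vervaat family, and they expressed the hope that the method would extend to any perpetuity. Their algorithm has two ingredients, a multigamma coupler and a dominating random walk, both derived from the explicit law of $U^{1/\beta}$. We show that for a very general~$W$ both ingredients can be built from independent draws of~$W$, without knowing its law.

\subsection{Black boxes and the main results}\label{S:results}

We work with exact real arithmetic. Each of the following costs one unit of time: an arithmetic operation, a comparison, an evaluation of $\lfloor\cdot\rfloor$, $\exp$, $\ln$, $\sin$ or $\cos$, a uniform random number, and a call to a \emph{black box} that returns an independent copy of~$W$. A program may contain finitely many real constants.

\begin{theorem}\label{T:W}
Fix $\alpha\in(0,1]$, $p>1$, $L\ge2$, and a Borel set $G\subseteq[1/L,L]$ in which membership can be tested at unit cost. Let $\mathcal W$ be the class of laws of $W\ge0$ such that
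\begin{enumerate}
\item[(W1)] $\EE\ln(W\vee\frac1L)\le-\frac1L$, \ $\EE(\ln^+W)^p\le L$, \ and \ $\PP(\frac1L\le W\le1-\frac1L)\ge\frac1L$;
\item[(W2)] $\PP(W\in G)\ge\frac1L$, \ and \ $\PP(W\in G\cap I)\le L|I|^\alpha$ for every interval~$I$.
\end{enumerate}
There is a single algorithm that, given a black box for any law in~$\mathcal W$, halts almost surely and returns a variate with exactly the law of~\eqref{perp}. The expected running time can be bounded by a constant depending only on $\alpha,p,L$ in each of the following cases:
\begin{enumerate}
\item[(a)] the class is further restricted by $W\le L$;
\item[(b)] $p>2$, and the box evaluates the quantile function of~$W$ at points of our choosing.
\end{enumerate}
\end{theorem}

If the distribution function of~$W$ is H\"older continuous on a known compact subinterval of $(0,\infty)$ with positive probability, then $G$ can be that interval. The law may have atoms elsewhere, its support need not be known, and it may be singular, like the Cantor distribution.

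In fact, suppose only that $W>0$, that $\EE\ln W<0$, that $\EE(\ln^+W)^p<\infty$, and that the law~$\mu$ of~$W$ is not carried by a set of Hausdorff dimension zero. Then $\mu$ belongs to some class~$\mathcal W$. Indeed, (W1) holds for large~$L$. The points at which $\mu$ has lower local dimension zero form a set of Hausdorff dimension zero \cite[Proposition~2.3]{Falconer}. So for small~$\alpha$ and large~$L$, (W2) holds with
\[
G=\{w\in[1/L,L]:\ \mu[w-\rho,w+\rho]\le L\rho^\alpha\text{ for all }\rho>0\}.
\]
The case $\PP(W=0)>0$ needs no theory, since the series then terminates.

We deduce Theorem~\ref{T:W} from a result for~\eqref{affine}. Now the box returns a pair $(A,B)$ together with one bit, which says whether the pair is \emph{marked}. Typically a pair is marked when it lies in a given set. Write $\Gamma$ for the event that the pair is marked, $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, and
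\[
\mathcal H_R:=\{f\in L^2(\RR^d):\ \hat f(\xi)=0\text{ for }|\xi|<R\}.
\]

\begin{theorem}\label{T:A}
Fix $d\ge1$, $s>0$, $p>1$, and $L\ge2$. Consider all boxes such that
\begin{enumerate}
\item[(A1)] $\EE\ln(\|A\|\vee\frac1L)\le-\frac1L$ and $\EE(\ln^+\|A\|+\ln^+|B|)^p\le L$;
\item[(A2)] $\PP(\Gamma)\ge\frac1L$, and on~$\Gamma$ we have $\|A\|\le\frac12$, $\|A^{-1}\|\le L$, $|B|\le L$;
\item[(A3)] $\bigl\|\EE[f(A\cdot{}+B);\Gamma]\bigr\|_2\le LR^{-s}\|f\|_2$ for all $R\ge1$ and $f\in\mathcal H_R$.
\end{enumerate}
There is a single algorithm that, given any such box, halts almost surely and returns a variate with exactly the law of~\eqref{affine}. The expected running time can be bounded by a constant depending only on $d,s,p,L$ in each of the following cases:
\begin{enumerate}
\item[(a)] the class is further restricted by $\|A\|\le L$ and $|B|\le L$;
\item[(b)] $p>2$, and the box accepts an input $u\in(0,1)$, always returns a pair with $\ln^+\|A\|+\ln^+|B|\le Lu^{-1/p}$, and has the given law when $u$ is uniform.
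\end{enumerate}
\end{theorem}

Simple sufficient conditions for (A3) are given in Remark~\ref{R:examples}. Theorem~\ref{T:limits} shows that three of our restrictions cannot simply be dropped. No algorithm works for all bounded densities on $[\frac14,\frac12]$ if no bound is supplied. Draws alone cannot give finite expected time when $W$ may be unbounded. And some perpetuities with two-valued~$W$ cannot be simulated at all.

Our constants are very large, and those in Theorem~\ref{T:W} depend on the unspecified constants of a sum-product estimate. We make no claim that the algorithm is practical.

\subsection{A quick review of earlier methods}

Devroye~\cite{Devroye} gave the first perfect sampler for the Vervaat family. It uses acceptance-rejection with computable approximations to the density of~$Y$. Much faster samplers for this family or its Dickman member followed in \cite{FH,DF,CH}, and Dassios, Qu, and Lim~\cite{DQL} allowed random payments.

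Two papers treat broad classes of one-dimensional perpetuities. Blanchet and Sigman~\cite{BS} take $A$ and~$B$ independent, $\ln A$ light-tailed, and $B$ with a suitably regular positive density. Devroye and James~\cite{DJ} treat the chain $x\mapsto VZ+(1-V)x$, where $Z$ comes from a black box and the density of $V\in[0,1]$ can be evaluated. In both papers a known density is what makes trajectories coalesce. We know of no earlier method for~\eqref{perp} that works from draws alone over a nonparametric class of laws of $W>0$.

\subsection{Our approach}

As in~\cite{FH}, we combine dominated coupling from the past~\cite{KM} with a multigamma coupler~\cite{MG}, that is, with a splitting
\[
P(x,\cdot)=\varepsilon\nu(\cdot)+(1-\varepsilon)P_*(x,\cdot)
\]
of a transition kernel into two parts that can both be sampled. With only a black box there are three difficulties.
\begin{enumerate}
\item Sampling from $P_*$ normally requires values of the transition density.
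\item Choosing $\nu$ requires a region where that density is bounded below, and our hypotheses locate no such region.
\item The dominating chain must be run backwards from equilibrium, so its law must be known exactly.
\end{enumerate}
We deal with them as follows.
\begin{enumerate}
\item We construct a bounded, exactly unbiased estimator of a multistep transition density, with finite expected cost. This is the main step.
\item We draw a batch of maps and test whether it sends every candidate region onto one common ball. If it does, we have a lower bound on that ball without learning which candidate was the right one.
\item We choose the law of the dominating chain first, and then couple the unknown maps to it by Bernoulli factories.
\end{enumerate}

\subsection{Outline}

Section~\ref{S:smooth} reduces Theorem~\ref{T:W} to Theorem~\ref{T:A}. Sections \ref{S:coupler} and~\ref{S:dom} construct the coupler and the dominating chain. The algorithm is stated and proved correct in Section~\ref{S:algo}, and its cost is bounded in Section~\ref{S:time}. Section~\ref{S:limits} contains the impossibility results, and Section~\ref{S:lit} discusses related work.

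A quantity is \emph{known} if it depends only on the numerical parameters of the theorem being proved. The letter~$C$ and the notation $O(\cdot)$ refer to known constants. A procedure is \emph{fast} if its expected running time is at most a known constant, uniformly in its input.

\section{Smoothing by random dilations}\label{S:smooth}

We use Bourgain's theorem on multiplicative convolutions \cite[Theorem~6]{B10} in the following form.

\begin{theorem}[Bourgain]\label{T:B}
For each $\alpha\in(0,1]$ there are an integer $k\ge1$ and a number $\zeta>0$ with the following property. If $V_1,\dots,V_k$ are i.i.d.\ in $[1/L,L]$ and $\PP(V_1\in I)\le L|I|^\alpha$ for every interval~$I$, then
\[
|\EE\,e^{i\xi V_1\cdots V_k}|\le C(\alpha,L)\,(1+|\xi|)^{-\zeta},\qquad\xi\in\RR.
\]
\end{theorem}

This uniform statement also follows from the main theorem of~\cite{OSS}, because the $(\alpha/2)$-energy of the law of $V_1/L$ is bounded in terms of $\alpha$ and~$L$.

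\begin{proposition}\label{P:smooth}
Assume {\rm(W2)}, and put $Mf(x):=\EE[f(Wx);W\in G]$ and $S_bf(x):=f(x+b)$. There is $s=s(\alpha)>0$ such that
\[
\|MS_bMf\|_2\le CR^{-s}\|f\|_2\qquad\text{for }|b|\ge1/L,\ R\ge1,\ f\in\mathcal H_R.
\]
\end{proposition}

\begin{proof}
We pass to Fourier transforms, so that $f$ now vanishes on $(-R,R)$ and $S_b$ is multiplication by $e^{ib\xi}$. The operators $U_wf(\xi):=w^{-1/2}f(\xi/w)$ are unitary, and $U_wU_v=U_{wv}$. Up to a bounded constant factor, which we discard, $M$ becomes $\EE\,U_V$. Here $V$ has law proportional to $w^{-1/2}\,\PP(W\in G\cap dw)$. Both $V$ and $1/V$ satisfy the hypothesis of Theorem~\ref{T:B} with a larger known~$L$.

Let $\Pi$ be a product of $k$ independent copies of~$V$, independent of~$V$. Then $M^k=\EE\,U_\Pi$, and the characteristic function $\varphi$ of $1/\Pi$ satisfies $|\varphi(\xi)|\le C(1+|\xi|)^{-\zeta}$. For $g\in L^2$, the substitution $\xi=v\eta$ gives
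\begin{equation}\label{swap}
\langle U_wS_bU_vf,g\rangle=\int e^{ib\eta v/w}\,(U_wf)(\eta)\,\overline{(U_{1/v}g)(\eta)}\,d\eta .
\end{equation}

Fix $\eta\ne0$, and let $V'$ be an independent copy of~$V$. For any functions $a$ and~$c$, the Cauchy--Schwarz inequality in~$\Pi$ yields
\begin{align*}
\bigl|\EE\,e^{ib\eta V/\Pi}a(\Pi)c(V)\bigr|^2
&\le\EE|a(\Pi)|^2\;\EE\bigl|c(V)c(V')\,\varphi(b\eta(V-V'))\bigr|\\
&\le\EE|a(\Pi)|^2\;\EE|c(V)|^2\;\sup_v\EE|\varphi(b\eta(v-V))|.
\end{align*}
Separating the event $|v-V|\le|\eta|^{-1/2}$ shows that the supremum is at most $C|\eta|^{-2s_1}$, where $s_1:=(\alpha\wedge\zeta)/4$.

Now put $w=\Pi$ and $v=V$ in~\eqref{swap} and take expectations. The integrand vanishes for $|\eta|<R/L^k$. By the last bound, Cauchy--Schwarz in~$\eta$, and unitarity,
\[
|\langle M^kS_bMf,g\rangle|\le CR^{-s_1}\|f\|_2\|g\|_2 .
\]
Finally, $M$ is a normal contraction, because the $U_w$ commute. The spectral theorem and H\"older's inequality give $\|Mh\|_2\le\|h\|_2^{1-1/k}\|M^kh\|_2^{1/k}$. Taking $h=S_bMf$ proves the claim with $s=s_1/k$.
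\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:W} from Theorem~\ref{T:A}]
Choose $m$ with $L^2(1-1/L)^{m-2}\le\frac12$. Let one call of the new box return the composition $\Phi_1\circ\cdots\circ\Phi_m$ of the maps $\Phi_i(x)=W_i(1+x)$. This does not change the perpetuity. Mark the composition if $W_1,W_2\in G$ and $W_3,\dots,W_m\in[1/L,1-1/L]$.

Conditions (A1) and (A2) hold with a larger known~$L$; for the first, use $\ln(W_1\cdots W_m\vee L^{-m})\le\sum_i\ln(W_i\vee L^{-1})$. The operator in (A3) is $S_1MS_1M$ followed by $m-2$ operators of norm at most $L^{1/2}$. So (A3) follows from Proposition~\ref{P:smooth}.

Case~(a) is inherited. In case~(b), given~$u$, generate $u_1,\dots,u_m$ as independent uniforms conditioned to have minimum $1-(1-u)^{1/m}$, a number that is at least $u/m$. Let $W_i$ be the $(1-u_i)$-quantile of~$W$. If $u$ is uniform, the $W_i$ are i.i.d.\ with the right law. Markov's inequality gives $\ln^+W_i\le(Lm/u)^{1/p}$, which implies the required bound on the composition.
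\end{proof}

\begin{remark}\label{R:examples}
Here are other sources of (A3). Assume that $\|A\|$, $\|A^{-1}\|$, and $|B|$ are at most~$L$ on~$\Gamma$. The adjoint of the operator in (A3) sends $g$ to the function with Fourier transform
\[
g^*(\xi):=\EE[e^{-i\xi\cdot B}\hat g(A^{\top}\xi);\Gamma].
\]
So (A3) amounts to $\int_{|\xi|\ge R}|g^*|^2\le CR^{-2s}\|\hat g\|_2^2$.

(i) If $|\EE[e^{i\xi\cdot B}{\bf 1}(\Gamma)\mid A]|\le L|\xi|^{-s}$, this follows from Minkowski's inequality.

(ii) If the law of $(A,B)$ on~$\Gamma$ has a Lebesgue density $\psi\le L$, it holds with $s=d/2$. Indeed, let $\hat\psi$ be the transform of $\psi$ in the variable~$B$. Cauchy--Schwarz in~$A$ gives $|g^*(\xi)|^2\le C|\xi|^{-d}\|\hat g\|_2^2\int|\hat\psi(A,\xi)|^2dA$, and Plancherel's theorem finishes the proof.

(iii) If $d=1$, $A$ satisfies (W2), and $B\not\equiv0$ is independent of~$A$, then Proposition~\ref{P:smooth} gives the estimate for a composition of two maps. This covers GARCH$(1,1)$ volatilities.

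The contraction required in (A1) and (A2) can be arranged whenever $A$ is almost surely invertible and has a negative top Lyapunov exponent. Compose a long block of maps. Mark the block if its outermost part is marked and the remaining part has sufficiently small linear coefficient, with bounded inverse and bounded translation.
\end{remark}

\section{The multigamma coupler}\label{S:coupler}

From here through Section~\ref{S:time} we assume (A1)--(A3). Dividing $B$ by $4L$ rescales~$Y$ and preserves the hypotheses with a larger~$L$. (For bounded~$R$, use the trivial bound $\|f(A\cdot{}+B)\|_2\le L^{d/2}\|f\|_2$ on~$\Gamma$.) So we assume that $|B|\le\frac14$ on~$\Gamma$.

A \emph{marked map} is a draw conditioned on~$\Gamma$. Marked maps can be generated fast by rejection, and they send the closed unit ball~$K$ into itself. Let $Q$ be the transition kernel of the chain that they drive.

\subsection{Three Bernoulli factories}

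A \emph{$z$-coin} is a Bernoulli variable with mean~$z$.

\begin{lemma}\label{L:factory}
{\rm(i)} Given $a,\epsilon>0$ and independent $z$-coins with $az\le1-\epsilon$, one can generate an $az$-coin using on average at most $1+9.5a/\epsilon$ of them.

{\rm(ii)} Given $a\ge1$ and independent copies of $Z\in[-1,1]$ with $a|\EE Z|\le\frac12$, one can generate a $\pm1$ variable with mean $a\,\EE Z$ using on average $O(a^2)$ copies.

{\rm(iii)} Given $c,H>0$ and independent copies of $Z\in[-H,H]$ with $\EE Z\ge2c$, one can generate a $(c/\EE Z)$-coin using on average $O(H^2/c^2)$ copies.

In each case the expected number of other operations is of the same order.
\end{lemma}

\begin{proof}
Part~(i) is Huber's theorem \cite[Theorem~1]{Huber} for $a>1$, and is trivial for $a\le1$. For the other parts, write $z=\EE Z$ and scale so that $H=1$. One copy of~$Z$ and one uniform give a $(1+z)/2$-coin.

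For~(ii), multiply this coin by $2a/(a+1)$, using~(i) with $\epsilon=1/(2a+2)$. The complement of the result is a $(1-az)/(a+1)$-coin. Multiply that by $(a+1)/2$, with $\epsilon=\frac14$, to get a $(1-az)/2$-coin. Return $-1$ on heads and $+1$ on tails.

For~(iii), multiply a $(1-z)/2$-coin by $2/(1-c)$, with $\epsilon=c$. Choose $n\ge0$ with probability $c(1-c)^n$, and return heads if $n$ flips of the new coin are all heads. This has probability $\sum_nc(1-z)^n=c/z$.
\end{proof}

When the copies have random cost, expected costs multiply, by Wald's identity. We use this without further comment.

\subsection{Estimating the transition density}

Put $r:=4d+1$ and $\ell:=\lceil2r/s\rceil$.

\begin{proposition}\label{P:density}
For $x\in K$, the law $Q^{3\ell}(x,\cdot)$ has a density $q(x,\cdot)$, and $q$ is Lipschitz on $K\times\RR^d$ with a known constant. There is a fast procedure that, given $x\in K$ and $y\in\RR^d$, returns a real random variable with mean $q(x,y)$ and with absolute value at most a known constant.
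\end{proposition}

The idea is to write $q$ as a sum of products of three small expectations. By Lemma~\ref{L:factory}(ii), an unbiased estimate of size $1/a$ for one factor costs about~$a^2$. The product then has size $a^{-3}$, so it needs to be sampled only with probability of order~$a^{-3}$.

\begin{proof}
Write $\br\xi:=1+|\xi|$ and $e_k(x):=e^{ik\cdot x}$. For $k,k'\in\ZZ^d$ put
\[
\varrho(k,k'):=\min\{\br k/\br{k'},\ \br{k'}/\br k\}.
\]
In this proof $x\mapsto Ax+B$ denotes a composition of $\ell$ independent marked maps. Thus $\|A\|\le1$, $\|A^{-1}\|\le L^\ell$, and $|B|\le1$.

\emph{Step 1: a matrix for $Q^\ell$.} Let $\chi_0$ be the indicator of $[-\frac32,\frac32]$ convolved $6r$ times with the uniform density on $[-\frac1{12r},\frac1{12r}]$, and put $\chi(x):=\prod_i\chi_0(x_i)$. Then $\chi=1$ on~$K$ and $\chi=0$ off $[-2,2]^d$. Its transform $\hat\chi$ is an explicit product of sines divided by monomials, and $|\hat\chi(\xi)|\le C\br\xi^{-6r}$.

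On $[-\pi,\pi]^d$, the function $\chi(x)e_k(Ax+B)$ has Fourier coefficients
\[
m(k,k'):=(2\pi)^{-d}e^{ik\cdot B}\,\hat\chi(k'-A^{\top}k).
\]
We have $\br{k'}\le\br k\br{k'-A^{\top}k}$ and $\br k\le L^\ell\br{k'}\br{k'-A^{\top}k}$. Hence, for every realization,
\begin{equation}\label{pathwise}
|m(k,k')|\le C\varrho(k,k')^{6r}.
\end{equation}
This is summable in~$k'$. With $\bar m:=\EE\,m$ we therefore get
\begin{equation}\label{expand}
Q^\ell e_k(x)=\sum_{k'}\bar m(k,k')\,e_{k'}(x),\qquad x\in K.
\end{equation}

\emph{Step 2: the means are small.} By (A2), $Q$ maps $\mathcal H_R$ into $\mathcal H_{R/L}$ and has norm at most $L^{d/2}$ on~$L^2$. Iterating (A3) gives $\|Q^\ell f\|_2\le C(1+R)^{-2r}\|f\|_2$ for all $R\ge0$ and $f\in\mathcal H_R$.

Fix $\chi_1\in C_c^\infty$ equal to~$1$ on the ball of radius $2\sqrt d+1$. Then $\chi\,Q^\ell e_k=\chi\,Q^\ell(\chi_1e_k)$. The transform of $\chi_1e_k$ is $\hat\chi_1(\cdot-k)$, so $\chi_1e_k$ differs from its projection onto $\mathcal H_{|k|/2}$ by $O(\br k^{-2r})$ in~$L^2$. It follows that
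\[
|\bar m(k,k')|\le C\|Q^\ell(\chi_1e_k)\|_2\le C\br k^{-2r}.
\]
Take the geometric mean of this bound and~\eqref{pathwise}. For a known~$C_0$ we obtain
\[
|m(k,k')|\le C_0\varrho(k,k')^{3r},\qquad|\bar m(k,k')|\le\tfrac12C_0\varrho(k,k')^{3r}\br k^{-r}.
\]
Apply Lemma~\ref{L:factory}(ii), with $a=\br k^r$, to the real and imaginary parts of $m/(C_0\varrho^{3r})$, and scale back. At expected cost $O(\br k^{2r})$ this gives a random variable $\tilde m(k,k')$ with
\begin{equation}\label{tilde}
\EE\,\tilde m(k,k')=\bar m(k,k'),\qquad|\tilde m(k,k')|\le2C_0\varrho(k,k')^{3r}\br k^{-r}.
\end{equation}

\emph{Step 3: three factors.} For $\kk=(k_0,k_1,k_2,k_3)\in\ZZ^{4d}$ put $[\kk]:=\max_i\br{k_i}$. For each~$i$,
\[
\varrho(k_0,k_1)\varrho(k_1,k_2)\varrho(k_2,k_3)\le\br{k_i}/[\kk].
\]
Raise this to the power~$r$ and multiply over $i=0,1,2$. By~\eqref{tilde},
\begin{equation}\label{triple}
|\tilde m(k_0,k_1)\,\tilde m(k_1,k_2)\,\tilde m(k_2,k_3)|\le C[\kk]^{-3r},
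\end{equation}
and the same bound holds for~$\bar m$.

Three applications of~\eqref{expand} now show that the Fourier coefficients of $Q^{3\ell}(x,\cdot)$ are absolutely summable. On $[-\pi,\pi]^d$ this law therefore has the continuous density
\begin{equation}\label{q}
q(x,y)=(2\pi)^{-d}\sum_{\kk\in\ZZ^{4d}}e^{-ik_0\cdot y}\,\bar m(k_0,k_1)\,\bar m(k_1,k_2)\,\bar m(k_2,k_3)\,e^{ik_3\cdot x}.
\end{equation}
The density vanishes for $y\notin K$. It is Lipschitz because $\sum_\kk[\kk]^{1-3r}<\infty$.

\emph{Step 4: the estimator.} If $y\notin K$, return~$0$. Otherwise choose $i\ge0$ with probability proportional to $2^{(4d-3r)i}$, and choose $\kk$ uniformly from $\{-2^i,\dots,2^i-1\}^{4d}$. The probability $\omega(\kk)$ of choosing $\kk$ is an explicit geometric sum, and it is within constant factors of $[\kk]^{-3r}$.

In the term of~\eqref{q} indexed by~$\kk$, replace the three factors $\bar m$ by independent estimates~$\tilde m$. Divide by $\omega(\kk)$ and return the real part. The result is bounded by~\eqref{triple}, and its mean is $q(x,y)$. The expected cost is at most
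\[
C\sum_\kk\omega(\kk)[\kk]^{2r}\le C\sum_{\kk\in\ZZ^{4d}}[\kk]^{-r}<\infty,
\]
since $r>4d$.
\end{proof}

\subsection{The coupler}

Write $\mathbb B(y,\delta)$ for the closed ball with center~$y$ and radius~$\delta$.

\begin{proposition}\label{P:coupler}
There are a known integer~$n_0$, a known $\theta_0>0$, and a fast procedure that, given $x\in K$, returns a point~$X$ and a flag $F\in\{0,1\}$ with the following properties. The point $X$ has law $Q^{n_0}(x,\cdot)$. The measure $\PP(F=1,\,X\in\cdot)$ does not depend on~$x$ and has mass at least~$\theta_0$.
\end{proposition}

\begin{proof}
Put $c:=2^{-d-1}$. Since $K$ has volume at most $2^d$, for each $x\in K$ there is $y(x)\in K$ with $q(x,y(x))\ge2c$. By the Lipschitz bound there is a known $\delta>0$ such that
\begin{equation}\label{local}
q(x',y')\ge c\quad\text{whenever }x'\in K,\ |x'-x|\le2\delta,\ |y'-y(x)|\le2\delta.
\end{equation}
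Fix $z_1,\dots,z_N\in K$ such that the balls $\mathbb B(z_i,\delta)$ cover~$K$. For every $x\in K$ we then have
\begin{equation}\label{some}
q(x,\cdot)\ge c\text{ on }\mathbb B(z_i,\delta)\text{ for at least one }i.
\end{equation}

Choose $j$ with $2^{-j}\le\delta$ and put $n_1:=j+3\ell$. If $\psi$ is a composition of $j$ marked maps, then $\PP(|\psi(0)-z_i|\le\delta)\ge1/N$ for some~$i$. On that event $\psi(K)\subseteq\mathbb B(z_i,2\delta)$. With $y^*:=y(z_i)$, \eqref{local} gives
\begin{equation}\label{doeblin}
Q^{n_1}(z,dy)\ge(c/N)\,dy\ \text{ on }\mathbb B(y^*,\delta),\qquad\text{for all }z\in K.
\end{equation}
The algorithm knows neither $y^*$ nor the index in~\eqref{some}.

Put $n_0:=n_1+3\ell$ and $\sigma:=\delta L^{-n_1}/2$. The procedure draws independent maps $\phi_1,\dots,\phi_N$, each a composition of $n_1$ marked maps. Independently it draws $X'$ from $Q^{3\ell}(x,\cdot)$ and a uniform index $I\in\{1,\dots,N\}$, and it sets $X:=\phi_I(X')$. Clearly $X$ has law $Q^{n_0}(x,\cdot)$. Given the batch $(\phi_i)$, the density of~$X$ is
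\[
h(y)=\frac1N\sum_{i=1}^N\frac{q(x,\phi_i^{-1}(y))}{|\det\phi_i'|},\qquad\text{where }L^{-dn_1}\le|\det\phi_i'|\le1.
\]
Proposition~\ref{P:density} supplies a fast unbiased estimator of $h(y)$ with a known bound.

Let $\Delta:=\mathbb B(\phi_1(z_1),\sigma)$, and call the batch \emph{good} if $\phi_i(z_i)\in\Delta$ for all~$i$. This event can be tested, and it does not involve~$x$. It occurs if every $\phi_i(z_i)$ lies in $\mathbb B(y^*,\sigma/2)$. So by~\eqref{doeblin} its probability has a known positive lower bound.

If the batch is good and $y\in\Delta$, then $|\phi_i^{-1}(y)-z_i|\le2\sigma L^{n_1}=\delta$ for every~$i$. By~\eqref{some},
\[
h(y)\ge c/N\qquad\text{for all }y\in\Delta.
\]
When the batch is good and $X\in\Delta$, we can therefore use Lemma~\ref{L:factory}(iii), with fresh draws, to generate $F$ as a $c/(2Nh(X))$-coin. Otherwise we set $F=0$. Then
\[
\PP(F=1,\,X\in dy\mid\phi_1,\dots,\phi_N)=\frac c{2N}\,{\bf 1}(\text{the batch is good},\ y\in\Delta)\,dy .
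\]
The right side is free of~$x$, and averaging over the batch completes the proof.
\end{proof}

\section{A dominating chain}\label{S:dom}

We first fix the dominating chain, without reference to the box. Let $\mathcal J:=\{0,1,2,4,8,\dots\}$. Define a probability distribution on~$\mathcal J$ by
\[
\gamma_j:=\tfrac12(1-2^{1-p})\,j^{-p}\quad(j\ge1),\qquad\gamma_0:=1-\sum_{j\in\mathcal J\setminus\{0\}}\gamma_j .
\]
Its mean is~$\frac12$. For i.i.d.\ $\Xi_t$ with this law, the dominating chain is
\begin{equation}\label{D}
D_{t+1}=(D_t+\Xi_t-1)^+ .
\end{equation}

One step of~$D$ will correspond to a \emph{block}: the composition $\Phi_1\circ\cdots\circ\Phi_n$ of $n$ unconditioned draws, recorded together with their marks. Put $\lambda:=e^{n/(4L)}$. The \emph{size}~$J$ of a block $x\mapsto Ax+B$ is the least $j\in\mathcal J$ such that $\|A\|\le\frac12\lambda^{j-1}$ and $|B|\le\frac12\lambda^{j+1}$. For integers $D\ge0$,
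\begin{equation}\label{dominate}
J\le j\ \text{ and }\ |x|\le\lambda^{D+2}\qquad\text{imply}\qquad|Ax+B|\le\lambda^{(D+j-1)^++2}.
\end{equation}

\begin{proposition}\label{P:dom}
For every $n$ beyond a known threshold, the law of a block can be written as $\sum_j\gamma_j\mu_j$, where $\mu_0$ is its conditional law given $J=0$ and $\mu_j$ is carried by $\{J\le j\}$. One can sample from $\mu_j$ using on average $O(1/\gamma_j)$ blocks. In cases {\rm(a)} and~{\rm(b)} of Theorem~\ref{T:A}, $O(n)$ blocks suffice on average, uniformly in~$j$.
\end{proposition}

\begin{proof}
Let $\Sigma_k$ be the $k$th partial sum of the variables $\ln(\|A_i\|\vee\frac1L)$, centered at their mean, and put
\[
Z:=\max_{0\le k\le n}\Sigma_k+\max_{1\le k\le n}\ln^+|B_k| .
\]
By (A1) and the inequalities of Doob and Marcinkiewicz--Zygmund, $\EE Z^p\le Cn^{1\vee(p/2)}$. Also $\|A_1\cdots A_k\|\le e^{\Sigma_k-k/L}$, so the block satisfies $\|A\|\le e^Z\lambda^{-4}$ and $|B|\le2Le^Z$.

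Take $n$ so large that $\lambda^{1/2}\ge4L$. Then for $i\in\mathcal J$, the inequality $Z\le(i+\frac12)\ln\lambda$ implies $J\le i$. Applying this to the predecessor of $j$ in~$\mathcal J$, we find that
\begin{equation}\label{large}
J=j\ge1\quad\text{implies}\quad Z>jn/(8L).
\end{equation}
Hence $\PP(J=j)\le Cj^{-p}n^{(1\vee(p/2))-p}$. For large~$n$ this is at most $\gamma_j/2$ for all $j\ge1$ in~$\mathcal J$. For such~$j$ define
\[
\mu_j:=\frac{\PP(\text{block}\in\cdot\,,\ J=j)}{\gamma_j}+\Bigl(1-\frac{\PP(J=j)}{\gamma_j}\Bigr)\mu_0 .
\]
Then $\sum_j\gamma_j\mu_j$ is the law of a block.

Since $\PP(J=0)\ge\frac34$, we can sample from $\mu_0$ by rejection. To sample from~$\mu_j$, generate a $\PP(J=j)/\gamma_j$-coin by Lemma~\ref{L:factory}(i). On heads, draw blocks until one has size~$j$. On tails, sample from~$\mu_0$. The coin and the search each contribute $O(1/\gamma_j)$ to the expected number of blocks.

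In case~(a) we have $Z\le(2n+1)\ln L$. By~\eqref{large}, $\mu_j=\mu_0$ for all $j$ beyond a known value, and for those~$j$ we skip the coin.

In case~(b), let $u$ be the least of the $n$ uniform inputs of a block. Then $Z\le2nLu^{-1/p}$. By~\eqref{large}, the event $\{J=j\}$ is contained in $E_j:=\{u\le(16L^2/j)^p\}$. The probability of~$E_j$ is explicit and is $O(n\gamma_j)$. We can condition on $E_j$ directly, by generating the minimum first. Use blocks conditioned on~$E_j$ for both the coin and the search. The multiplier in Lemma~\ref{L:factory}(i) becomes $\PP(E_j)/\gamma_j=O(n)$, and the same quantity bounds the expected contribution of the search.
\end{proof}

Now fix a known $n\ge n_0$ that is large enough for Proposition~\ref{P:dom} and satisfies $2^{n_0-n}\lambda^2\le\frac12$. This is possible because $\lambda^2\le e^{n/4}$. With this choice, a block whose $n$ maps are all marked has size~$0$, and any $n-n_0$ marked maps send $\mathbb B(0,\lambda^2)$ into~$K$. Let $P_j$ be the transition kernel driven by~$\mu_j$.

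\begin{proposition}\label{P:split}
There are a known $\varepsilon\in(0,\frac12]$, a probability measure~$\nu$, and a kernel~$P_*$ such that
\[
P_0(x,\cdot)=\varepsilon\nu(\cdot)+(1-\varepsilon)P_*(x,\cdot)\qquad\text{for }|x|\le\lambda^2 .
\]
Both $\nu$ and $P_*(x,\cdot)$ can be sampled by fast procedures.
\end{proposition}

\begin{proof}
Given~$x$, draw a block from~$\mu_0$. If its maps are not all marked, return the image of~$x$ with flag~$0$. If they are all marked, discard the block, apply $n-n_0$ fresh marked maps to~$x$, and pass the result to the procedure of Proposition~\ref{P:coupler}.

Under $\mu_0$, given that all $n$ maps are marked, they are independent marked maps. So the point returned has law $P_0(x,\cdot)$. On the event that the flag is~$1$, its law is $\theta\nu$, where neither the number~$\theta$ nor the probability measure~$\nu$ depends on~$x$. Moreover $\theta\ge L^{-n}\theta_0=:2\varepsilon$.

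Independent runs from $x=0$ provide $\theta$-coins, and Lemma~\ref{L:factory}(iii) turns these into an $(\varepsilon/\theta)$-coin. Multiply the flag by this coin. The flagged part of the law is now exactly $\varepsilon\nu$. Repeating the procedure until the flag is~$1$ samples from~$\nu$, and repeating it until the flag is~$0$ samples from $P_*(x,\cdot)$.
\end{proof}

\section{A perfect sampling algorithm for general perpetuities}\label{S:algo}

The chain~\eqref{D} has negative drift, so it has a stationary version $(D_t,\Xi_t)_{t\in\ZZ}$. Let $\varpi$ be the law of~$D_0$, and let $(F_t)$ be independent $\varepsilon$-coins. Call time~$t$ \emph{idle} if $D_t=\Xi_t=0$, and call it a \emph{coalescence time} if in addition $F_t=1$.

The gaps between idle times are independent copies of the time~$\tau$ that a random walk with steps $\Xi_t-1$ takes to reach~$-1$. Wald's identity gives $\EE\tau=2$, so $\varpi(0)\gamma_0=\frac12$. The balance equation
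\begin{equation}\label{balance}
\varpi(b)=\sum_{(a,j):\ (a+j-1)^+=b}\varpi(a)\gamma_j
\end{equation}
has $O(\ln(b+2))$ terms, all with $a\le b+1$. It determines $\varpi(b+1)$ from the earlier values. So we can tabulate $\varpi$ as far as needed and generate $D_0$ by inversion. We can also run the chain backwards: given $D_{t+1}=b$, choose $(D_t,\Xi_t)$ among the pairs $(a,j)$ in~\eqref{balance} with probabilities $\varpi(a)\gamma_j/\varpi(b)$.

The algorithm is as follows.
\begin{enumerate}
\item[1.] Generate $D_0$ from~$\varpi$.
\item[2.] For $t=-1,-2,\dots$, generate $(D_t,\Xi_t)$ given $D_{t+1}$, and generate~$F_t$. Stop at the first coalescence time found, and call it~$-T$.
\item[3.] Draw $X_{-T+1}$ from~$\nu$.
\item[4.] For $t=-T+1,\dots,-1$, draw $X_{t+1}$ from $P_*(X_t,\cdot)$ if $t$ is idle, and from $P_{\Xi_t}(X_t,\cdot)$ otherwise.
\item[5.] Return $X_0$.
\end{enumerate}

\begin{proposition}\label{P:correct}
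The algorithm halts almost surely, and $X_0$ has the law of~\eqref{affine}.
\end{proposition}

\begin{proof}
The coalescence times form a stationary renewal process, so $T<\infty$ almost surely. Every subroutine also halts almost surely.

For $k\ge1$, define a process $X^{(k)}$ that starts from~$0$ at time~$-k$. Given the whole sequence $(D_t,\Xi_t,F_t)$, it moves according to~$\nu$ at coalescence times, according to~$P_*$ at other idle times, and according to $P_{\Xi_t}$ at all remaining times. Both $\nu$ and $P_*(x,\cdot)$ are absolutely continuous with respect to $P_0(x,\cdot)$. So induction using~\eqref{dominate} gives $|X^{(k)}_t|\le\lambda^{D_t+2}$. In particular, $P_*$ is used only where it is defined.

The pair $(\Xi_t,F_t)$ is independent of $(D_u,X^{(k)}_u)_{u\le t}$. Average first over $F_t$, using Proposition~\ref{P:split}, and then over~$\Xi_t$. Whatever the value of~$D_t$, the resulting kernel is $\sum_j\gamma_jP_j$, which is the kernel of one block. Thus $X^{(k)}_0$ has the law of $\Phi_1\circ\cdots\circ\Phi_{nk}(0)$, and this converges weakly to the law of~$Y$.

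On the event $\{T\le k\}$, the variable $X^{(k)}_0$ and the output $X_0$ have the same conditional law given $(D_t,\Xi_t,F_t)$. Their laws therefore differ by at most $\PP(T>k)$ in total variation. Let $k\to\infty$.
\end{proof}

\section{A bound on the running time}\label{S:time}

The next result completes the proof of Theorem~\ref{T:A}, and hence that of Theorem~\ref{T:W}.

\begin{theorem}\label{T:time}
In cases {\rm(a)} and~{\rm(b)}, the expected running time is at most a known constant.
\end{theorem}

\begin{proof}
In case~(a) we may build the algorithm with $p=3$, after enlarging~$L$. So assume $p>2$, and fix a known $\beta\in(1,p-1)$. Then $\EE\,\Xi_0^{\beta+1}<\infty$. For a random walk with negative drift, the first passage time below zero has a finite moment of a given order at least~$1$ whenever the positive part of a step does \cite[Theorem~3.3.1]{Gut}. Thus $\EE\,\tau^{\beta+1}<\infty$. The same is true of the gap $\tau_*$ between coalescence times, which is a sum of an independent geometric number of copies of~$\tau$.

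Let $T'\ge0$ be the first nonnegative coalescence time, and put $\Lambda:=T+T'$. By stationarity, $\Lambda$ has the size-biased law of~$\tau_*$, so
\[
\EE\,\Lambda^\beta=\EE\,\tau_*^{\beta+1}/\EE\,\tau_*<\infty .
\]
This quantity is known, since the law of $\tau_*$ depends only on $p$ and~$\varepsilon$.

The chain $D$ decreases by at most~$1$ per step, and $D_{T'}=0$. Hence $D_t\le\Lambda$ for $-T\le t\le0$. Steps 1 and~2, including the tabulation of~$\varpi$, therefore take $O(\Lambda\ln(\Lambda+1))=O(\Lambda^\beta)$ operations. Given their outcome, steps 3 and~4 consist of $T$ fast procedures, by Propositions \ref{P:dom} and~\ref{P:split}. They contribute $O(\EE\,T)$.
\end{proof}

\section{Limits of perfect simulation}\label{S:limits}

In parts (i) and~(ii) below, a \emph{sampler} for a class of laws is any measurable randomized rule that, for each law in the class, reads almost surely finitely many draws of~$W$ and returns a variate with the law of~\eqref{perp}. There is no restriction on computation.

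\begin{theorem}\label{T:limits}
{\rm(i)} There is no sampler for the class of all laws on $[\frac14,\frac12]$ that have a bounded density.

{\rm(ii)} Take $\alpha=1$, $L=5$, $G=[\frac14,\frac12]$, and any $p>1$. Every sampler for $\mathcal W$ reads an infinite expected number of draws when $W$ is uniform on $[\frac14,\frac12]$.

{\rm(iii)} If $W$ is uniform on $\{\frac1{10},\frac14\}$, then no algorithm in the model of Section~\ref{S:results} halts almost surely and returns a variate with the law of~\eqref{perp}.
\end{theorem}

\begin{proof}
(i) Suppose there is a sampler. Choose $n\ge2$ such that, for uniform~$W$, it halts within $n$ draws with positive probability. For $w\in(\frac14,\frac12)^n$, let $\kappa_w$ be the subprobability law of its output on the event that it halts within $n$ draws, when those draws are $w_1,\dots,w_n$. Write $\pi_\mu$ for the perpetuity generated by~$\mu$. Every $\mu$ in the class satisfies
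\begin{equation}\label{sub}
\int\kappa_w\,\mu^{\otimes n}(dw)\le\pi_\mu .
\end{equation}

Since $C_0(\RR)$ is separable, we can fix $w$ with distinct coordinates and with $\kappa_w\ne0$ that is a Lebesgue point of $v\mapsto\int f\,d\kappa_v$ for every $f\in C_0(\RR)$. Let $a=(a_1,\dots,a_n)$ be a probability vector with positive entries, and let $\pi_a$ be the perpetuity generated by $\sum_ia_i\delta_{w_i}$. Apply~\eqref{sub} to $\mu=\sum_ia_i\,\mathrm{Unif}(w_i-\rho,w_i+\rho)$, keep only the cube centered at~$w$, and let $\rho\to0$. Since $\pi_\mu\to\pi_a$ weakly,
\begin{equation}\label{alla}
a_1\cdots a_n\,\kappa_w\le\pi_a\qquad\text{for every such }a.
\end{equation}

First take $a$ uniform. The maps $x\mapsto w_i(1+x)$ send $[0,1]$ into itself and have distinct fixed points. So for some~$k$, the images of $[0,1]$ under the $k$th iterates of the first two maps are disjoint. Let $H(\rho)$ be the largest $\pi_a$-mass of an interval of length~$\rho$. A sufficiently short interval misses one of those two images, so $H(\rho)\le(1-n^{-k})H(4^k\rho)$ for small~$\rho$. Hence $H(\rho)\le C'\rho^\beta$ for some $C',\beta>0$. By~\eqref{alla}, $\kappa_w(I)\le C''|I|^\beta$ for all intervals~$I$.

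Next take $a$ with entropy $h<\frac12\beta\ln2$. There are at most $e^{2hm}$ words of length~$m$ that have $a$-probability at least $e^{-2hm}$. By the law of large numbers, their total probability tends to~$1$. So $\pi_a$ gives mass $1-o(1)$ to a union of at most $e^{2hm}$ intervals of length $2^{-m}$. Using~\eqref{alla} off this union, we get
\[
\kappa_w(\RR)\le C''e^{2hm}2^{-\beta m}+o(1)\to0,
\]
a contradiction.

(ii) Let $\mu$ be uniform on $[\frac14,\frac12]$, and let $N$ be the number of draws read under~$\mu$. Under $\mu$ we have $Y\le1$. Fix $k\ge1$ and put
\[
\mu_\rho:=(1-\rho)\mu+\rho\,\mathrm{Unif}(4^k,4^k+1).
\]
This law is in~$\mathcal W$ for all small $\rho\ge0$. Under $\mu_\rho$, we have $Y>1$ as soon as one of $W_1,\dots,W_k$ comes from the second component.

Generate draws from $\mu_\rho$ by replacing each draw from~$\mu$, independently with probability~$\rho$. Run the sampler on both sequences with the same auxiliary randomness. The outputs agree unless one of the first $N$ draws is replaced. Therefore $1-(1-\rho)^k\le\rho\,\EE N$. Letting $\rho\to0$ gives $\EE N\ge k$, and $k$ was arbitrary.

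(iii) The two maps send $[0,\frac13]$ onto disjoint subintervals, with ratios at most~$\frac14$. So the law of~$Y$ is atomless and singular. A halting computation follows one of countably many paths, where a path records the outcomes of all tests, floor operations, and calls to the box. Along a fixed path, the output is a real-analytic function of finitely many uniforms, defined on an open set. On each component of that set, the function is either constant or has nonzero gradient almost everywhere. The law of the output is thus the sum of an atomic and an absolutely continuous measure, and it cannot be the law of~$Y$.
\end{proof}

\section{Related work}\label{S:lit}

The overall plan of Section~\ref{S:algo} is that of Fill and Huber~\cite{FH}: run a dominating walk backwards to a coalescence time, then run the chain forwards conditionally. Domination by a queue on a logarithmic scale goes back to Kendall~\cite{Kendall}.

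Exact sampling from an unknown \emph{finite} chain is due to Asmussen, Glynn, and Thorisson~\cite{AGT}; see also Lov\'asz and Winkler~\cite{LW}. On general state spaces, Flegal and Herbei~\cite{FlH} and Lee, Doucet, and {\L}atuszy\'nski~\cite{LDL} use Bernoulli factories for perfect simulation when regenerations can already be observed. Section~\ref{S:coupler} supplies such regenerations from draws alone.

Several of our tools are standard. Flagging a transition after it has been made is the method of Mykland, Tierney, and Yu~\cite{MTY}. Building other factories from the linear one follows Nacu and Peres~\cite{NP}, and the coin in Lemma~\ref{L:factory}(iii) is essentially one used in~\cite{LDL}. Estimating a series by one random term is a familiar debiasing device~\cite{RG}. Bourgain~\cite{B12} iterated a high-frequency $L^2$ bound to obtain smoothness of certain stationary measures.

Two questions remain open. We do not know whether the membership test for~$G$ can be replaced by the bare knowledge that a set satisfying (W2) exists. We also do not know whether, for fixed $\alpha$ and~$p$, the expected running time in Theorem~\ref{T:W} can be made polynomial in~$L$.

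\end{document}
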